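# Klee's problem without separability or local boundedness

Claude

*Autonomous unpublished manuscript*

A question of Klee [9] asks whether a vector topology $\tau$ on a real vector space $X$ can always be written as $\sup(\tau_1,\tau_2)$, with $\tau_1$ nearly convex and $\tau_2$ trivial dual. Here *nearly convex* means that the continuous linear functionals vanish simultaneously only on the closure of $\{0\}$, and *trivial dual* means that $0$ is the only continuous linear functional. We take $\tau$ to be Hausdorff, but $\tau_1$ and $\tau_2$ need not be. When such a decomposition exists, $X$ has the *Klee property*.

Let $K=\bigcap\{\ker f:f\in X^*\}$ be the *kernel* of $X$, and let $\pi:X\to X/K$ be the quotient map. If $K$ is complemented, then $X$ has the Klee property [11]. The simplest uncomplemented kernels come from twisted sums. A homogeneous real function $F$ on a normed space $E$ is *quasi-linear* if
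$$|F(x+y)-F(x)-F(y)|\le C(\|x\|+\|y\|).$$
The *twisted sum* $X_F$ is then $\mathbb R\times E$ with the quasi-norm $|||(r,x)|||=|r-F(x)|+\|x\|$. It *splits* on a subspace $E_0$ of $E$ if $|F(x)-T(x)|\le C\|x\|$ on $E_0$ for some linear $T$. Equivalently, some subspace of $X_F$ projects isomorphically onto $E_0$. Unless $X_F$ splits on all of $E$, its kernel is $\mathbb R\times\{0\}$.

Peck [11] proved that $X_F$ has the Klee property when $E$ has countable dimension and $X_F$ splits on an infinite-dimensional subspace, and he extended this to the completions. Kalton [6] then answered Klee's question negatively, with a twisted sum of $\mathbb R$ and $\ell_1$ that splits on no infinite-dimensional subspace. The strongest result we know of is due to Kalton and Peck [7]: a separable quasi-Banach space fails the Klee property exactly when $K$ has infinite codimension and $\pi$ is strictly singular.

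We remove both separability and local boundedness. The examples at the end show that the Kalton–Peck criterion becomes false when either assumption is dropped, even if $\dim K=1$. They also show that in the nonseparable case subspaces are not the right objects to look for. We use the following instead.

A set $D\subset X$ is *total* if no nonzero $f\in X^*$ vanishes on it. Let $\kappa(X)$ be the least infinite cardinal $\kappa$ such that $X$ has a total set with at most $\kappa$ elements. Thus $\kappa(X)=\aleph_0$ if $X$ is separable. A *neighborhood* will always be a balanced neighborhood of $0$.

A finitely supported scalar family $t=(t_{n,\alpha})_{n\ge1,\,\alpha<\kappa}$ is *sparse* if, for each $n$, its $n$th row has at most $n$ nonzero entries. Put $|t|=\max|t_{n,\alpha}|$. Given vectors $x_{n,\alpha}\in X$, put $s(t)=\sum t_{n,\alpha}x_{n,\alpha}$. We call $(x_{n,\alpha})$ a *$\kappa$-array* if:

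**(A1)** there is a neighborhood $V_0$ such that $|t|\le1$ whenever $t$ is sparse and $s(t)\in K+V_0$;

**(A2)** for every neighborhood $U$ there are $m\ge 1$ and a neighborhood $V$ such that $s(t)\in U$ whenever $t$ is sparse, $t$ vanishes on the first $m$ rows, and $s(t)\in K+V$.

**Main Theorem.** *Let $X$ be a topological vector space and let $\kappa=\kappa(X)$.*

1. *If $X$ contains a $\kappa$-array, then $X$ has the Klee property.*
2. *Suppose that $K$ is metrizable and that some continuous linear map $X\to c_0(\kappa)$ has dense range. Then $X$ has the Klee property if and only if it contains a $\kappa$-array.*
3. *Suppose that $X$ is an F-space (complete and metrizable) and $\kappa=\aleph_0$. Then $X$ has the Klee property if and only if either $K$ is complemented, or $\pi$ is an isomorphism on some closed infinite-dimensional subspace that is not isomorphic to $\mathbb R^{\mathbb N}$.*

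A quasi-Banach space contains no copy of $\mathbb R^{\mathbb N}$, so part 3 contains the theorem of Kalton and Peck and extends it to all separable F-spaces. Part 2 applies to every quasi-Banach space whose Banach envelope has an infinite fundamental biorthogonal system, since the normalized functionals of the system give the required map. The envelope may, for instance, be any infinite-dimensional weakly compactly generated space or $\ell_1(\Gamma)$, of any density.

The proof needs four lemmas.

**Definition.** A *string* is a sequence $(W_n)_{n\ge1}$ of neighborhoods with $W_{n+1}+W_{n+1}\subset W_n$. A vector topology $\sigma$ on $X$ is *admissible* if it is trivial dual, is weaker than $\tau$, and agrees with $\tau$ on $K$.

**Lemma 1.** *$X$ has the Klee property if and only if it has an admissible topology $\sigma$. For any such $\sigma$, the sets $W\cap(K+V)$, with $W$ a $\sigma$-neighborhood and $V$ a $\tau$-neighborhood, form a base at $0$ for $\tau$. If $K$ is metrizable, $\sigma$ can be chosen to have a string as a base at $0$.*

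*Proof.* Suppose $\tau=\sup(\tau_1,\sigma)$ with $\tau_1$ nearly convex and $\sigma$ trivial dual. Every $\tau_1$-continuous functional vanishes on $K$, so every $\tau_1$-neighborhood contains $K$. Hence $\sigma$ is admissible.

Conversely, let $\sigma$ be admissible. The sets $K+V$ define a nearly convex topology weaker than $\tau$. Given $U$, choose $U'$ with $U'+U'\subset U$ and a $\sigma$-neighborhood $W$ with $(W+W)\cap K\subset U'$. Put $V=U'\cap W$. If $x=k+v\in W$ with $k\in K$ and $v\in V$, then $k\in U'$, so $x\in U$.

Finally, if $K$ is metrizable, choose a $\sigma$-string whose traces on $K$ form a base at $0$ there. The topology generated by this string is still admissible. ∎

**Remark.** If $\sigma$ is trivial dual and $f_1,\dots,f_n$ are linearly independent linear forms, then $(f_1,\dots,f_n)$ maps every $\sigma$-neighborhood onto $\mathbb R^n$. Indeed, there is no proper $\sigma$-closed subspace of finite codimension, so every coset of $\bigcap\ker f_i$ is $\sigma$-dense.

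The next lemma is a form of the selection principle of Kalton [5] and Kalton and Shapiro [8]. We include a proof.

**Lemma 2.** *Let $X$ be an F-space with F-norm $\|\cdot\|$, let $\rho$ be a strictly weaker Hausdorff vector topology, and let $W_1,W_2,\dots$ be $\rho$-neighborhoods. There are $\theta>0$ and $x_n\in W_n$ such that $\|\sum t_nx_n\|>\theta$ for all finite sums with $\max|t_n|=1$.*

*Proof.* Put $\nu(x)=\sup_W\inf\{\|y\|:y\in x+W\}$, where $W$ runs over the $\rho$-neighborhoods. Then $\nu$ is symmetric, subadditive and $\rho$-lower semicontinuous, and $0<\nu(x)\le\|x\|$ for $x\ne0$.

We claim that $\nu$ is not $\rho$-continuous at $0$. Suppose it is, and fix $x$ and $\varepsilon>0$. We can then choose $y_1,y_2,\dots$ successively with
$$\nu(x-y_1-\dots-y_k)\le2^{-k}\varepsilon,\qquad \|y_1\|\le\nu(x)+\varepsilon,\qquad \|y_k\|\le2^{2-k}\varepsilon\quad(k\ge2).$$
The series $\sum y_k$ converges, necessarily to $x$, so $\|x\|\le\nu(x)+3\varepsilon$. Thus $\nu=\|\cdot\|$ and $\rho=\tau$, a contradiction. Hence there is $\theta>0$ such that every $\rho$-neighborhood contains a point where $\nu>3\theta$.

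Suppose $x_1,\dots,x_n$ have been chosen. Let $Q_n$ and $\Sigma_n$ be the sets of sums $\sum_{i\le n}t_ix_i$ with $\max|t_i|\le1$ and $\max|t_i|=1$, respectively; we start with $Q_0=\{0\}$ and $\Sigma_0=\emptyset$. Assume that $\nu>\theta$ on $\Sigma_n$. The set
$$A=\Sigma_n\cup\{y\in Q_n:\nu(y)\ge2\theta\}$$
is compact and lies in the $\rho$-open set $\{\nu>\theta\}$. So $\nu>\theta$ on $A+W$ for some $\rho$-neighborhood $W\subset W_{n+1}$. Choose $x_{n+1}\in W$ with $\nu(x_{n+1})>3\theta$.

Consider $y+tx_{n+1}\in\Sigma_{n+1}$, with $y\in Q_n$. Either $y\in A$, or else $|t|=1$ and $\nu(y)<2\theta$. In both cases $\nu(y+tx_{n+1})>\theta$. ∎

**Lemma 3.** *Let $X$ be an F-space with weak topology $\tau_w$. Suppose $\tau=\sup(\sigma,\tau_w)$, where $\sigma$ is trivial dual and has a string $(W_n)$ as a base at $0$. Then $K$ is complemented.*

*Proof.* Since $\tau$ is metrizable, it is generated by $\sigma$ and a finite or infinite linearly independent sequence $(f_i)_{i\in I}$ in $X^*$. Put $J=(f_i):X\to\mathbb R^I$ and $Z=\bigcap W_n$. Then $J|_Z$ is an isomorphism onto its range.

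Given $a\in\mathbb R^I$, use the Remark to choose $x_n\in W_n$ with $f_i(x_n)=a_i$ for $i\le n$. This sequence is $\tau$-Cauchy, and its limit $x$ lies in $Z$ and satisfies $Jx=a$. Hence $J(Z)=\mathbb R^I$, and $Q=\mathrm{id}-(J|_Z)^{-1}J$ is a continuous projection onto $\ker J$.

The map $Q$ is also $\sigma$-continuous, because $x-Qx\in Z$. Moreover, $\sigma=\tau$ on $\ker J$. So for $f\in X^*$ the functional $f\circ Q$ is $\sigma$-continuous, hence zero. Therefore $\ker J=K$. ∎

**Lemma 4.** *Let $(f_\gamma)_{\gamma<\kappa}$ be linearly independent linear forms on $X$, with $(f_\gamma(x))\in c_0(\kappa)$ for every $x$. Let $W_n$ be neighborhoods for a trivial dual topology, and let $\varepsilon_n>0$. Then there are distinct indices $\gamma(n,\alpha)$ and vectors $x_{n,\alpha}\in W_n$, for $n\ge1$ and $\alpha<\kappa$, such that*
$$f_{\gamma(n,\alpha)}(x_{n,\alpha})=1,\qquad |f_{\gamma(m,\beta)}(x_{n,\alpha})|\le\varepsilon_n\quad\text{if }(m,\beta)\ne(n,\alpha).$$

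*Proof.* If $\kappa=\aleph_0$, treat the pairs $(n,\alpha)$ one at a time. First choose a new index whose functional is small enough on the earlier vectors. Then use the Remark to choose a vector on which this functional is $1$ and the earlier ones vanish.

If $\kappa$ is uncountable, reindex the functionals by $\mathbb N\times\kappa$. For $i=(n,\alpha)$ choose $x_i\in W_n$ with $f_i(x_i)=1$, and let $\varphi(i)$ be the finite set $\{j\ne i:|f_j(x_i)|>\varepsilon_n\}$. It suffices to find a set $I$ that meets each row in $\kappa$ points and satisfies $\varphi(i)\cap I=\emptyset$ for all $i\in I$.

Let $\kappa=\aleph_1$. Thin each row to an uncountable set on which the sets $\varphi(i)$ form a $\Delta$-system, and discard all points of the countably many roots. A remaining point now belongs to $\varphi(i)$ for only countably many remaining $i$. Each choice of a point therefore excludes only countably many others, and $I$ can be built by a recursion of length $\omega_1$.

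Let $\kappa>\aleph_1$. Let $\psi(\alpha)$ be the countable set of second coordinates of points of $\bigcup_n\varphi(n,\alpha)$. Hajnal's free set theorem [4] says that, for any assignment of countable sets $\psi(\alpha)$ on such a cardinal, there is $A\subset\kappa$ of cardinality $\kappa$ with $\beta\notin\psi(\alpha)$ for all distinct $\alpha,\beta\in A$. Partition $A$ into sets $A_n$ of cardinality $\kappa$, and put $I=\bigcup_n\{n\}\times A_n$. ∎

*Proof of Main Theorem.* **Part 1.** Two devices are taken from [11]. We enlarge neighborhoods by sums having a bounded number of terms at each level, and we write a prescribed vector as a sum of more generators than that bound allows. Here the coefficients will be unrestricted. This lets a scaling argument replace the compactness and the induction used in [11], and so frees the construction from countability.

Let $D$ be a total set of cardinality at most $\kappa$, closed under division by $2$. For each $n$, choose vectors $y_{n,d,j}$ ($d\in D$, $1\le j\le2^n$) from distinct positions in row $4^n$ of the array. Put
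$$w_{n,d,j}=y_{n,d,j}\quad(1\le j\le 2^n),\qquad w_{n,d,0}=d-\sum_{j=1}^{2^n}y_{n,d,j}.$$
For a $\tau$-string $\mathcal V=(V_n)$ and $k\ge1$, let $G_k(\mathcal V)$ consist of the finite sums
$$z=\sum r_{n,d,j}\,w_{n,d,j}\tag{1}$$
with real coefficients subject to two conditions:

- $r_{n,d,j}=0$ unless $n\ge k$ and $d\in V_{2n+1}$;
- for each $n\ge k$, at most $2^{n-k}$ of the $r_{n,d,j}$ are nonzero.

These sets are closed under scalar multiplication, and $G_{k+1}(\mathcal V)+G_{k+1}(\mathcal V)\subset G_k(\mathcal V)$. They decrease when the string does. Hence the sets $V_k+G_k(\mathcal V)$, as $k$ and $\mathcal V$ vary, form a base at $0$ for a vector topology $\sigma$ weaker than $\tau$. We show that $\sigma$ is admissible.

A $\sigma$-continuous functional $f$ is bounded on some $G_k(\mathcal V)$, so it vanishes there. Given $d\in D$, choose $d'=2^{-i}d\in V_{2k+1}$. Each $w_{k,d',j}$ belongs to $G_k(\mathcal V)$, and the sum of these vectors over $j$ is $d'$. So $f(d)=0$. Since $f\in X^*$ and $D$ is total, $f=0$.

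To compare the topologies on $K$, rewrite (1) as
$$z=a+s(t),\qquad a=\sum r_{n,d,0}\,d,$$
where the coefficient of $y_{n,d,j}$ in $s(t)$ is $r_{n,d,j}-r_{n,d,0}$. At most $2^n\cdot2^n$ entries of row $4^n$ are used, so $t$ is sparse. If $r_{n,d,0}\ne0$, then $r_{n,d,j}=0$ for some $j\ge1$, and therefore $|r_{n,d,0}|\le|t|$. A sum of $2^n$ elements of $V_{2n+1}$ lies in $V_{n+1}$, and $V_2+\dots+V_N\subset V_1$ for every $N$. Consequently
$$a\in|t|\,V_1.\tag{2}$$

Let $U$ be a $\tau$-neighborhood. Choose $U'$ with $U'+U'\subset U$, and take $m$ and $V$ from (A2) for $U'$. Choose a string $\mathcal V$ with
$$V_1+V_1+V_1\subset V_0\cap V\cap U'.$$
Suppose $x\in K\cap(V_m+G_m(\mathcal V))$, and write $x=v+a+s(t)$ as above, with $v\in V_1$.

If $|t|\ge2$, put $\lambda=2/|t|$. Then (2) gives
$$s(\lambda t)=\lambda x-\lambda v-\lambda a\in K+V_1+2V_1\subset K+V_0,$$
which contradicts (A1), since $|\lambda t|=2$. So $|t|<2$, and (2) gives $v+a\in V\cap U'$. Thus $s(t)\in K+V$. As $t$ vanishes on the first $m$ rows, (A2) gives $s(t)\in U'$, and so $x\in U$. Hence $\sigma$ is admissible, and Lemma 1 applies.

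**Part 2.** Only necessity remains. Let $J=(f_\gamma):X\to c_0(\kappa)$ have dense range, so that the $f_\gamma$ are linearly independent. Let the string $(W_n)$ be a base for an admissible topology. Apply Lemma 4 with the neighborhoods $W_{2n}$ and with $\varepsilon_n=2^{-n-1}/n$.

If $t$ is sparse, evaluating the functional that belongs to a largest entry of $t$ gives
$$\|Js(t)\|\ge|t|\Big(1-\sum_n n\varepsilon_n\Big)=\tfrac12|t|.$$
Since $J$ vanishes on $K$, (A1) holds with $V_0=\{x:\|Jx\|\le\frac12\}$.

Given $U$, Lemma 1 provides $m$ and $V\subset V_0$ with $W_m\cap(K+V)\subset U$. Let $t$ be sparse and vanish on the first $m$ rows, and suppose $s(t)\in K+V$. Then $|t|\le1$, so row $n$ contributes an element of $W_n$ to $s(t)$. Hence $s(t)\in W_m$, and so $s(t)\in U$. This is (A2).

**Part 3.** If $Q$ is a continuous projection onto $K$, then $K$ has trivial dual and the topology induced by $Q$ is admissible.

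Suppose next that $\pi$ is an isomorphism on a closed infinite-dimensional subspace $M\not\cong\mathbb R^{\mathbb N}$. Then $\tau_w$ is Hausdorff on $M$. It differs from $\tau$ there, because an F-space carrying a weak topology is finite-dimensional or isomorphic to $\mathbb R^{\mathbb N}$. Apply Lemma 2 in $M$, and arrange the resulting sequence in infinitely many infinite rows. The sets $M\cap(K+V)$ form a base at $0$ in $M$, so we obtain an $\aleph_0$-array, and part 1 applies.

Conversely, let the string $(W_n)$ be a base for an admissible topology $\sigma$. The topology $\rho=\sup(\sigma,\tau_w)$ is Hausdorff. If $\rho=\tau$, then $K$ is complemented by Lemma 3.

Otherwise take $x_n\in W_n$ and $\theta$ from Lemma 2. Choose $m$ and $V_0$ so that $\|x\|\le\theta$ on $W_m\cap(K+V_0)$, and put $M_0=\operatorname{span}\{x_n:n>m\}$. A sum $s=\sum_{n>m}t_nx_n$ with $\max|t_n|=1$ lies in $W_m$, so it does not lie in $K+V_0$. By homogeneity, for $s\in M_0$ and $\varepsilon>0$,
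$$s\in K+\varepsilon V_0\quad\Longrightarrow\quad\max|t_n|<\varepsilon.\tag{3}$$

Let $s_i\in M_0$ and $\pi s_i\to0$. By (3), the coefficients of $s_i$ tend to $0$ uniformly. For each $k$, the part of $s_i$ with indices beyond $k$ eventually lies in $W_k$, while the remaining part tends to $0$. So $s_i\to0$ in $\sigma$, and hence in $\tau$ by Lemma 1. Thus $\pi$ is an isomorphism on $M_0$, and so on its closure $M$.

By (3), the neighborhood $K+V_0$ contains no line of the infinite-dimensional space $M_0$. Every neighborhood in $\mathbb R^{\mathbb N}$ contains a subspace of finite codimension, so $M\not\cong\mathbb R^{\mathbb N}$. ∎

**Corollary.**

(i) *Suppose that $\pi$ is an isomorphism on a subspace $M$ that has a biorthogonal system of cardinality $\kappa(X)$ whose functionals are equicontinuous on $M$. Then $X$ has the Klee property. In particular, $X\times\ell_2(\kappa(X))$ has the Klee property for every topological vector space $X$.*

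(ii) *Let $F$ be quasi-linear on an infinite-dimensional normed space $E$ of density $\kappa$. If $X_F$ splits on a subspace having a biorthogonal system of cardinality $\kappa$, then $X_F$ has the Klee property.*

(iii) *Let $F$ be quasi-linear on an infinite-dimensional normed space $E$ of density $\kappa$ that has a fundamental biorthogonal system. Then $X_F$ has the Klee property if and only if there are vectors $u_{n,\alpha}\in E$, scalars $r_{n,\alpha}$ ($n\ge 1$, $\alpha<\kappa$) and a constant $C$ such that, for every sparse $t$, the vector $u=\sum t_{n,\alpha}u_{n,\alpha}$ satisfies*
$$|t|\le\|u\|,\qquad\Big|F(u)-\sum t_{n,\alpha}r_{n,\alpha}\Big|\le C\|u\|.$$

*Proof.* In (i), the vectors of the system, arranged in rows, form a $\kappa(X)$-array.

Statements (ii) and (iii) are clear if $X_F$ splits on $E$. Otherwise $K=\mathbb R\times\{0\}$ and $\kappa(X_F)=\kappa$. Then (ii) follows from (i) after normalizing the functionals.

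The inequalities in (iii) make the vectors $(r_{n,\alpha},u_{n,\alpha})$ an array. Conversely, apply (A2) to the unit ball and use homogeneity: any array satisfies these inequalities once finitely many rows are deleted and the vectors are multiplied by a constant. So (iii) follows from part 2. ∎

The main theorem of [11] is contained in the case $\kappa=\aleph_0$ of (ii). The following examples show that the new features of our statements are needed. Each space constructed has a one-dimensional kernel. In (b) and (c), $\kappa=\mu^{++}$ for an infinite regular cardinal $\mu$; for instance, $\kappa=\aleph_2$.

**Theorem.**

(a) *There is a separable F-space without the Klee property for which $\pi$ is not strictly singular.*

(b) *There is a twisted sum $Y$ of $\mathbb R$ and $\ell_1(\kappa)$ such that $Y\times S$ fails the Klee property for every Banach space $S$ of density less than $\kappa$.*

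(c) *There is a twisted sum of $\mathbb R$ and $\ell_1(\kappa)$ that has the Klee property but splits on no subspace of density $\kappa$.*

(d) *Consider the assertion: if a twisted sum of $\mathbb R$ and a Banach space of density $\aleph_1$ splits on a nonseparable subspace, then it has the Klee property. This is true under Martin's Maximum, and false in some ccc forcing extension of any model of the continuum hypothesis.*

We first construct $Y$. Let $\kappa$ be regular and uncountable, and call a family *large* if it has cardinality $\kappa$. Assume there is a coloring $c:[\kappa]^2\to\{0,1\}$ with the following property, known as $\mathrm{Pr}_0(\kappa,\kappa,2,\aleph_0)$:

> For every $k\ge1$, every large family of disjoint $k$-element subsets of $\kappa$, and every $k\times k$ matrix $(h_{ij})$ of zeros and ones, there are members $a,b$ with $\max a<\min b$ and $c(a_i,b_j)=h_{ij}$ for all $i,j$. Here the sets are listed in increasing order.

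By results of Shelah ([13] and [12, Lemma 4.5(3), p. 170]), such a coloring exists in ZFC for $\kappa=\mu^{++}$ with $\mu$ regular. One also exists for $\kappa=\aleph_1$ under the continuum hypothesis, by Galvin's construction [3] and the same lemma. See [1, §2] for both facts.

**Notation.** Let $P$ be the convex hull of the indicator functions of those finite sets $A\subset\kappa$ all of whose pairs have color $1$. These sets include $\emptyset$ and the singletons. For finitely supported $u\ge0$ put
$$H(u)=\inf_{p\in P}\sum_{\alpha\in\operatorname{supp}u}u_\alpha\log_2\frac1{p_\alpha}.$$
This is Körner's graph entropy in the form given in [2]. Entropy functions were used to build twisted sums by Kalton [6].

The function $H$ is finite, nonnegative and positively homogeneous. With $\|\cdot\|$ the $\ell_1$-norm,
$$\sum_{i=1}^kH(u_i)\le H\Big(\sum_{i=1}^ku_i\Big)\le\sum_{i=1}^kH(u_i)+\Big\|\sum_{i=1}^ku_i\Big\|\log_2k.\tag{4}$$
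The second inequality follows by averaging $k$ elements of $P$.

Let $u,v\ge0$ have disjoint supports, with $\|u\|=\|v\|=b$. Then
$$H(u+v)-H(u)-H(v)=\begin{cases}0&\text{if }c=1\text{ between the supports},\\ 2b&\text{if }c=0\text{ between the supports}.\end{cases}\tag{5}$$
To see this, note that $P$ is closed under restriction of coordinates. In the first case, $p'+p''\in P$ whenever $p',p''\in P$ are carried by the respective supports. In the second case, every $p\in P$ carried by their union has the form $\lambda p'+(1-\lambda)p''$ for such $p',p''$, and $\lambda(1-\lambda)\le\frac14$. In each case (4) gives the opposite inequality.

For finitely supported $x$ put $F(x)=H(x^+)-H(x^-)$. Applying (4) to both sides of
$$(x+y)^++x^-+y^-=(x+y)^-+x^++y^+$$
shows that $F$ is quasi-linear with constant $\log_23<2$. Let $Y$ be the completion of $X_F$, with a quasi-norm $\|\cdot\|$ equivalent to $|||\cdot|||$ on $X_F$. Let $q:Y\to\ell_1(\kappa)$ be the quotient map. Its null space is spanned by $e=(1,0)$.

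Elements of $X_F$ with rational coordinates are dense in $Y$. On rational vectors $F$ takes only countably many values, since $F(x)$ depends only on the list of coordinates of $x$ and the coloring of its support. By the $\Delta$-system lemma, every large family of rational elements therefore has a large subfamily of the form
$$y_\alpha=y+(0,u_\alpha),\tag{6}$$
where the $u_\alpha$ are disjointly supported and $\|u_\alpha^+\|$, $\|u_\alpha^-\|$, $F(u_\alpha)$ do not depend on $\alpha$. With $d=2\|u_\alpha\|$, we have for $\alpha\ne\beta$
$$\|qy_\alpha-qy_\beta\|=d,\qquad|||y_\alpha-y_\beta|||\le3d.\tag{7}$$

**Lemma 5.** *For every $R$ there is $N$ with the following property. If $(y_\alpha)$ is a large family in $Y$ and $(qy_\alpha)$ is $1$-separated, then some sum $z$ of $N$ differences $y_\alpha-y_\beta$ satisfies $\|z\|\ge R(N+\|qz\|)$.*

*Proof.* Let $N=2^m$. Assume first that the $y_\alpha$ are rational and that $(qy_\alpha)$ is $\frac12$-separated. Pass to a family (6), divide it into pairs, and subtract within each pair in a suitable order. We get a large family of differences $(0,u)$, with the vectors $u$ disjointly supported, such that $\|u^+\|=\|u^-\|=d/2$ and $F(u)\ge0$.

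Suppose a large disjointly supported family satisfies $\|u^\pm\|=b$ and $F(u)\ge jb$. Thin it so that all supports have the same size and the same pattern of signs. The coloring gives members $u,u'$ with $c=0$ between their positive supports and $c=1$ between their negative supports. By (5),
$$F(u+u')=F(u)+F(u')+2b\ge(j+1)\,2b.$$
A maximal disjoint collection of such pairs is large, so this step can be repeated with the sums $u+u'$.

After $m$ steps we obtain a sum $z'=(0,u)$ of $N$ differences with $\|u\|=Nd\ge N/2$ and $F(u)\ge m\|u\|/2$. Hence
$$|||z'|||\ge\frac m6\,(N+\|qz'\|).$$

In general, approximate the $y_\alpha$ by rational elements so closely that the images under $q$ remain $\frac12$-separated, and corresponding sums $z,z'$ of $N$ differences satisfy $\|z-z'\|\le1$ and $\|qz-qz'\|\le1$. Then $\|z\|\ge\delta m(N+\|qz\|)-1$, where $\delta>0$ depends only on $Y$. Take $m$ large. ∎

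In particular, no subspace of $Y$ is mapped isomorphically onto $\ell_1(\kappa)$ by $q$. So the kernel of $Y$ is $\mathbb Re$.

**Lemma 6.** *Let $S$ be a Banach space such that $Y\times S$ has the Klee property. Then $S$ has a weaker pseudo-metrizable vector topology $\sigma$ such that*

(i) *no set of cardinality less than $\kappa$ is $\sigma$-dense in $S$;*

(ii) *every $\sigma$-neighborhood contains a large set that is $1$-separated in norm.*

*Proof.* Let the string $(W_n)$ be a base for an admissible topology on $Y\times S$, and let $\sigma$ be the restriction of this topology to $S$. By Lemma 1 and scaling, there are $n_0$ and $C$ such that
$$\|y\|\le C(1+\|qy\|+\|v\|)\qquad\text{for }(y,v)\in W_{n_0}.$$
Apply Lemma 5 with $R>C(1+L)$, and note that sums of $2N$ elements of $W_n$ lie in $W_{n_0}$ when $n$ is large. This gives:

$(*)$ For each $L\ge 0$ and all sufficiently large $n$, the set $W_n$ contains no large family $(y_\alpha,v_\alpha)$ with $(qy_\alpha)$ $1$-separated and all $\|v_\alpha-v_\beta\|\le L$.

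On the other hand, every coordinate of $qy$ is unbounded on $W_{n+1}$, by the Remark. So we can recursively choose $(y_\alpha,v_\alpha)\in W_n$, for $\alpha<\kappa$, such that $y_\alpha$ is rational and $qy_\alpha$ has a coordinate greater than $1$ outside the earlier supports. Pass to a family (6) and divide by $d\ge1$. By (7), we obtain a large family $(y_\alpha,v_\alpha)$ in $W_n$ with
$$\|qy_\alpha-qy_\beta\|=1,\qquad\|y_\alpha-y_\beta\|\le C'\qquad(\alpha\ne\beta),$$
where $C'$ does not depend on $n$.

If (i) fails, thin and reindex this family so that $(0,v_\alpha-v_0)\in W_n$ for all $\alpha$. Then $(y_\alpha-y_0,0)\in W_{n-2}$, which contradicts $(*)$ for large $n$.

For (ii), fix $k$. Choose $L\ge1$ so that $(y,0)\in W_{k+1}$ whenever $\|y\|\le C'/L$. Choose $n\ge k+2$ for which $(*)$ holds with $2L$ in place of $L$. A ball of radius $L$ then contains $v_\alpha$ for fewer than $\kappa$ indices. As $\kappa$ is regular, we may assume that the $v_\alpha$ are $L$-separated. The vectors $(0,(v_\alpha-v_0)/L)$ are then $1$-separated, and they lie in $W_{n-1}+W_{k+1}\subset W_k$. ∎

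The last lemma uses forcing with finite-dimensional polyhedral norms, following the method of López-Abad and Todorcevic [10].

**Lemma 7.** *A ccc forcing of cardinality $\aleph_1$ adds a Banach space $S$ of density $\aleph_1$ with the following property. Let $(y_\alpha)_{\alpha<\omega_1}$ lie in the unit ball, let $(x_\alpha)_{\alpha<\omega_1}$ be $1$-separated, and let $k\ge1$. Then there are distinct $\alpha_0,\dots,\alpha_{2k+1}$ and a scalar $r$ with $|r|\le4/k$ such that*
$$\Big\|y_{\alpha_1}-y_{\alpha_0}-r\sum_{i=1}^k(x_{\alpha_{2i+1}}-x_{\alpha_{2i}})\Big\|\le\frac4k.\tag{8}$$

*Proof.* A condition consists of a finite set $I\subset\omega_1$ and rational linear forms $h_\gamma$ ($\gamma\in I$) on $\mathbb R^I$, with $h_\gamma(e_\gamma)=1$ and $h_\gamma(e_\beta)=0$ for $\beta<\gamma$. It defines the norm $\max_\gamma|h_\gamma(x)|$. A stronger condition must extend each $h_\gamma$ and must extend this norm.

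Any ordinal can be added to $I$, by extending the old forms by zero and adjoining the new coordinate form. A generic filter therefore gives a norm on the finitely supported vectors on $\omega_1$, in which the $e_\gamma$ are $1$-separated. Let $S$ be the completion.

Among any $\aleph_1$ conditions there are $p_0,p_1,\dots$ with domains $B\cup B_i$, where $B<B_0<B_1<\cdots$, which correspond under the increasing bijections of their domains. Finitely many of them can be amalgamated as follows.

- For $\gamma\in B$, let $h_\gamma$ extend all the forms $h^{p_i}_\gamma$.
- For $\gamma\in B_i$, let $h_\gamma$ extend $h^{p_i}_\gamma$ and vanish on the earlier blocks. On each later block $B_j$, let it equal $\lambda h^{p_j}_\delta$, for any chosen $\delta\in B_j$ and rational $|\lambda|\le1$.

Forms indexed outside $B$ vanish on $B$, so the result extends each of the conditions used. In particular the forcing is ccc.

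We first prove (8), with $2/k$ on the right, for finitely supported rational vectors such that $\|y_\alpha\|\le2$ and $(x_\alpha)$ is $\frac12$-separated. Fix a condition forcing these assumptions. For each $\alpha$ choose an extension that decides $x_\alpha$ and $y_\alpha$ and whose domain contains their supports. Select $p_0,\dots,p_{2k+1}$ as above, so that their vectors, now written $x_i$ and $y_i$, also correspond.

Let $a=\max_{\gamma\in B_0}|h^{p_0}_\gamma(x_0)|$. The amalgam in which every $\lambda$ is $0$ forces $\|x_1-x_0\|=a$, so $a\ge\frac12$. Choose corresponding $\delta_j\in B_j$ with $h^{p_j}_{\delta_j}(x_j)=\theta$, where $|\theta|=a$, and put $r=2/(k\theta)$. Now amalgamate with these choices:

- for $\gamma\in B_0$, use on $B_1$ the form corresponding to $h_\gamma^{p_0}$;
- for $\gamma\in B_1$, use $\frac12h^{p_1}_\gamma(y_1)\,h^{p_j}_{\delta_j}$ on $B_j$ for $j=3,5,\dots,2k+1$;
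- in all other cases use $\lambda=0$.

On the vector in (8), $h_\gamma$ vanishes for $\gamma\in B\cup B_0\cup B_1$. For the other $\gamma$ it has modulus at most $|r|a=2/k$. So the conditions forcing the desired conclusion are dense.

For arbitrary families, approximate within $1/(10k)$ by finitely supported rational vectors. Since $|r|\le4/k$, this changes the left side of (8) by at most $1/k$. ∎

*Proof of the Theorem.* (a) Kalton [6] constructed a quasi-Banach space $Y_0$ with a line $L_0$ such that $Y_0/L_0\cong\ell_1$ and every closed infinite-dimensional subspace contains $L_0$. Put $X=Y_0\times\mathbb R^{\mathbb N}$. Its kernel $L_0\times\{0\}$ is uncomplemented, and $\pi$ is an isomorphism on the second factor.

Let $M$ be any closed subspace on which $\pi$ is an isomorphism. For some $k$, the quotient map of $Y_0$ is bounded below on
$$\{y:(y,a)\in M\text{ for some }a\text{ with }a_1=\dots=a_k=0\}.$$
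This space must be finite-dimensional. So $M\cap(\{0\}\times\mathbb R^{\mathbb N})$ has finite codimension in $M$, and $M$ is finite-dimensional or isomorphic to $\mathbb R^{\mathbb N}$. By part 3 of the Main Theorem, $X$ fails the Klee property.

(b) This follows from Lemma 6(i).

(c) Partition $\kappa$ into large sets $\Gamma_1,\Gamma_2,\dots$, and let $T$ be the operator on $\ell_1(\kappa)$ that divides the coordinates in $\Gamma_n$ by $n$. Put
$$X=\{(y,x)\in Y\times\ell_1(\kappa):qy=Tx\}.$$
The second projection makes $X$ a twisted sum of $\mathbb R$ and $\ell_1(\kappa)$.

Suppose this projection is an isomorphism on a subspace $M$ of density $\kappa$. The supports of the vectors $x$ with $(y,x)\in M$ cover $\kappa$ coordinates, so the space of the corresponding vectors $Tx$ also has density $\kappa$. Hence $M$ contains a large family $(y_\alpha,x_\alpha)$ with $(qy_\alpha)$ $1$-separated. After thinning, $\|x_\alpha\|\le L$ for some $L$. For every $R$, Lemma 5 now gives $(z,x)\in M$ with $\|z\|\ge RN$ and $\|x\|\le2LN$, a contradiction. In particular, $K=\mathbb R(e,0)$.

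Take the vectors $((0,Te_\alpha),e_\alpha)$, $\alpha\in\Gamma_n$, as the $n$th row of a family in $X$. For sparse $t$ we have $s(t)=((0,Tt),t)$. The vector $p$ that equals $2^{-n}/n$ on $\Gamma_n\cap\operatorname{supp}t$ and vanishes elsewhere has sum at most $1$, so it lies in $P$. Since $\log_2(n2^n)\le2n$, it follows that $|F(Tt)|\le2\|t\|_1$. Thus $\|s(t)\|$ and $\|\pi s(t)\|$ are both equivalent to $\|t\|_1$, uniformly over sparse $t$. The family is therefore a $\kappa$-array, and part 1 of the Main Theorem applies.

(d) Todorcevic [14] proved that under Martin's Maximum every nonseparable Banach space has an uncountable biorthogonal system. Splitting passes to the closure of a subspace, so the assertion then follows from Corollary (ii).

Now force as in Lemma 7 over a model of the continuum hypothesis. The forcing is ccc and has cardinality $\aleph_1$, so the continuum hypothesis still holds. We can therefore construct $Y$ in the extension with $\kappa=\aleph_1$. The twisted sum $Y\times S$ of $\mathbb R$ and $\ell_1(\aleph_1)\times S$ splits on $S$.

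Suppose it has the Klee property, and take $\sigma$ from Lemma 6. By (i), after thinning and scaling, there are a $\sigma$-neighborhood $W$ and an uncountable family $(y_\alpha)$ in the unit ball of $S$ with $y_\alpha-y_\beta\notin W$ for $\alpha\ne\beta$. Choose a $\sigma$-neighborhood $W'$ with $W'+W'\subset W$, and $k\ge4$ so that $W'$ contains the closed ball of radius $4/k$. By (ii), there is an uncountable $1$-separated family $(x_\alpha)$ inside a $\sigma$-neighborhood whose $2k$-fold sum lies in $W'$. Then (8) gives $y_{\alpha_1}-y_{\alpha_0}\in W$, a contradiction. ∎

We note finally that the map into $c_0(\kappa)$ cannot be omitted from part 2 of the Main Theorem in ZFC, even when $K$ is uncomplemented. Let $Z$ be Ribe's twisted sum of $\mathbb R$ and $\ell_1$, which has the Klee property by [11], and let $S$ be as in Lemma 7. Then $Z\times S$ has the Klee property, but it contains no $\aleph_1$-array.

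Indeed, suppose it contains one, scaled so that $|t|\le\|\pi s(t)\|$, and write $\pi x_{n,\alpha}=(a_{n,\alpha},v_{n,\alpha})\in\ell_1\oplus_1S$. Thin row $2$ so that $\|v_{2,\alpha}\|\le L$ for some $L\ge1$ and the $a_{2,\alpha}$ lie within $\frac14$ of each other. Take $k>16L$, and thin row $2k$ so that the $a_{2k,\alpha}$ lie within $1/(32L)$ of each other. The $v_{2k,\alpha}$ are then $\frac12$-separated. Lemma 7, applied to $(v_{2,\alpha}/L)$ and $(2v_{2k,\alpha})$, gives a sparse $t$ with $|t|\ge1$ and $\|\pi s(t)\|\le\frac34$, which is impossible.
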